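\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Standing Hypothesis}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\chr}{\mathrm{char}\,}
\newcommand{\eps}{\varepsilon}

\title[Universal Koszulity, one linear form at a time]{Universal Koszulity in Galois cohomology,\\ one linear form at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Min\'a\v{c}, Palaisti, Pasini and T\^an that the cohomology of a pro-$p$ group of elementary type is universally Koszul. The point is that these algebras belong to an inductively defined class which is stable under factoring out an element of degree $1$. As a result, the only colon ideals that need to be computed are annihilators of single elements. Strong Koszulity then reduces to an inspection of products in degree $2$.
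\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $F$ be a field containing a primitive $p$\textsuperscript{th} root of unity, and let $G_F(p)$ be the Galois group of its maximal $p$-extension. By the theorem of M.~Rost and V.~Voevodsky \cite{voe}, the algebra $H^\bullet(G_F(p),\F_p)$ is quadratic. L.~Positselski conjectured that it is Koszul (see \cite{pos}). For finitely generated $G_F(p)$, J.~Min\'a\v{c}, M.~Palaisti, F.~W.~Pasini and N.~D.~T\^an conjectured in \cite{mppt} that it is even \emph{universally Koszul} in the sense of A.~Conca \cite{conca}: all ideals generated in degree $1$ should have linear resolutions. Their main theorem confirms this for groups of elementary type, which conjecturally account for all finitely generated groups $G_F(p)$ (see \cite{efrat}).

The proof in \cite{mppt} carries universal Koszulity through two operations on algebras, the direct sum and the twisted extension. For each operation it takes an arbitrary ideal generated in degree $1$, relates it to ideals of the constituents, and computes colon ideals in several cases. The two computations verify different criteria for universal Koszulity. These are shown to be equivalent to the definition with the help of D.~I.~Piontkovski\u{\i}'s theorem on Koszul filtrations \cite{pio}. Later papers such as \cite{cq}, \cite{blumer1} and \cite{pal} quote the resulting closure theorems, and we know of no other proof of the main theorem.

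In this paper we replace the study of arbitrary ideals by one observation: if an algebra is built by these operations, then so is its quotient by an element of degree $1$. A colon ideal $J:x$ is therefore just the annihilator of $x$ in another algebra of the same kind, and one may assume $J=0$. The annihilator of one element can be read off from the multiplication rule. The whole argument, down to the linear resolutions, is in Section \ref{sec:uK}. It uses nothing beyond linear algebra and the long exact sequence of $\Tor$.

\subsection{Notation and results}
\begin{ass}\
\begin{enumerate}
\item Groups are finitely generated pro-$p$ groups, and $H^\bullet(G)=H^\bullet(G,\F_p)$.
\item An \emph{algebra} is a graded algebra $A=K\oplus A_1\oplus A_2\oplus\cdots$ over a field $K$, generated by the finite-dimensional space $A_1$, with $ab=-ba$ for all $a,b\in A_1$. In particular, homogeneous left ideals are two-sided.
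\end{enumerate}
\end{ass}

Groups of elementary type (ET) and of weak elementary type (WET) are recalled in Section \ref{sec:ET}. The theorem of \cite{mppt} is the following.

\begin{thmA}
The algebra $H^\bullet(G)$ is universally Koszul if either
\begin{enumerate}
\item $G$ is an ET group, or
\item $p=2$, $G$ is a WET group, and there is $\eps\in H^1(G)$ with $a^2=\eps a$ for all $a\in H^1(G)$.
\end{enumerate}
In particular, $H^\bullet(G_F(p))$ is universally Koszul whenever $G_F(p)$ is ET or WET.
\end{thmA}

The identity in (2) holds for every $G_F(2)$. It is not stated as a hypothesis in \cite{mppt}, but it is used there implicitly, and the assertion is false without it (Subsection \ref{ssec:exception}). The unconditional results of \cite[Theorem F]{mppt} concern fields for which $G_F(2)$ is known to be WET, so they are instances of Theorem A.

The algebras in Theorem A are \emph{elementary} in the sense of Definition \ref{def:elementary}, and everything rests on the next statement.

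\begin{thmB}
Let $A$ be an elementary algebra and let $0\neq x\in A_1$. Then $A/Ax$ is elementary, and the annihilator of $x$ is generated in degree $1$.
\end{thmB}

Theorems A and B are proved in Section \ref{sec:uK}. Once colon ideals are known to be generated in degree $1$, strong Koszulity needs no second round of ideal computations.

\begin{thmC}
The algebra $H^\bullet(G)$ is strongly Koszul if $G$ is free or Demushkin, or if $(G,\chi)$ is an ET pair with $p$ odd or $\chi(G)\subseteq 1+4\Z_2$.
\end{thmC}

This result is also from \cite{mppt}, and is proved in Section \ref{sec:sK}. Section \ref{sec:closure}, which is not needed for Theorems A--C, recovers the closure theorems for arbitrary universally Koszul algebras. We do not revisit their analogues in \cite{mppt} for arbitrary strongly Koszul algebras and Koszul filtrations.

Several ingredients come from earlier work. The fact that an ideal of a direct sum generated in degree $1$ splits in degrees $\geq2$ is used in \cite[Lemma 1.6]{conca} and in \cite{mppt}. The change of variable in a twisted extension is from \cite{mppt}. The closing induction on $\Tor$ is the usual Koszul filtration argument of \cite{hhr}, \cite{ctv} and \cite{pio}. The formula for $A/Ax$ in Proposition \ref{prop:sum} is the quadratic dual of a case of S.~Blumer's Kurosh theorem for Lie algebras \cite{blumer1}. That theorem is deduced from the results of \cite{mppt}; here the formula is checked directly and the deduction runs the other way.

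\section{Koszulity and elementary algebras}
\subsection{Enhanced Koszul properties}
We write $A_+=\bigoplus_{n\geq1}A_n$. An ideal is \emph{linear} if it is generated by a subspace of $A_1$, possibly zero. For a homogeneous ideal $J$ and $x\in A_1$ we put
\[
J:x=\{a\in A\mid ax\in J\},\qquad \Ann_A(x)=(0):x.
\]

\begin{defn}
An algebra $A$ is \emph{universally Koszul} if, for every linear ideal $I$,
\begin{equation}\label{eq:tor}
\Tor^A_{i,j}(K,A/I)=0\qquad\text{for all } j\neq i,
\end{equation}
where $j$ is the internal degree. It is \emph{strongly Koszul} if $A_1$ has a basis $X$ such that $(Y):x$ is generated by a subset of $X$ whenever $Y\subseteq X$ and $x\in X\setminus Y$.
\end{defn}

Condition \eqref{eq:tor} says that the minimal free resolution of $A/I$, or equivalently of $I$, is linear. For $I=A_+$ it says that $A$ is Koszul, and hence quadratic (see \cite[Chapters 1 and 2]{pp}).

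\subsection{Elementary algebras}
\begin{defn}
An algebra $A$ is \emph{basic} if either
\begin{enumerate}
\item for every nonzero $x\in A_1$, the map $A_1\to A_2$, $a\mapsto ax$, is surjective and not injective, or
\item $\chr K=2$ and $A=K[u]$ is a polynomial ring in one variable.
\end{enumerate}
\end{defn}
For instance, a \emph{trivial} algebra $K\oplus V$, concentrated in degrees $0$ and $1$, is basic.

\begin{defn}
Let $B$ and $C$ be algebras.
\begin{enumerate}
\item The \emph{direct sum} $B\sqcap C$ is $K\oplus B_+\oplus C_+$, with $B_+C_+=C_+B_+=0$.
\item Let $t\in B_1$ satisfy $2t=0$. The \emph{twisted extension} $B(t\mid y)$ is the free $B$-module $B\oplus By$, where $y$ has degree $1$, anticommutes with $B_1$, and satisfies $y^2=ty$. We call it \emph{admissible} if $b^2=tb$ for all $b\in B_1$.
\end{enumerate}
\end{defn}
If $\chr K=2$, then $B(t\mid y)=B[y]/(y^2-ty)$. Otherwise $t=0$, the extension adjoins an exterior variable, and it is always admissible. The twisted extensions by several variables in \cite{mppt} are iterations of this construction.

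\begin{defn}\label{def:elementary}
An algebra is \emph{elementary} if, up to isomorphism, it is obtained from basic algebras by finitely many direct sums and admissible twisted extensions.
\end{defn}

\section{Groups of elementary type}\label{sec:ET}
This section translates the hypotheses of Theorem A into algebra. The cohomology computations are standard (see \cite{wad}, \cite{efrat}).

Consider pairs $(G,\chi)$ in which $\chi\colon G\to\Z_p^\times$ is a continuous homomorphism. A group $G$ is \emph{Demushkin} if $\dim H^2(G)=1$ and the cup product on $H^1(G)$ is nondegenerate. Such a group has a canonical character $\chi$, for which all the maps $H^1(G,\Z/p^n(\chi))\to H^1(G)$ are surjective \cite[Theorem 4]{labute}.

\begin{defn}
The \emph{ET pairs} are those obtained from free pro-$p$ groups with arbitrary characters, and Demushkin groups with their canonical characters, by finitely many applications of two operations:
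\begin{enumerate}
\item the free pro-$p$ product $G_1\ast_pG_2$, with the character extending $\chi_1$ and $\chi_2$;
\item the semidirect product $\Z_p\rtimes G$, in which $G$ acts through $\chi$, with the character pulled back from $G$.
\end{enumerate}
An \emph{ET group} is the group of an ET pair. A pro-$2$ group is \emph{WET} if its cohomology is obtained from that of free and Demushkin groups by finitely many direct sums and twisted extensions, admissible or not.
\end{defn}
This includes the ET groups of \cite{mppt}, where the characters of Demushkin pro-$2$ groups are restricted.

\begin{prop}\label{prop:groups}
If $G$ satisfies (1) or (2) of Theorem A, then $H^\bullet(G)$ is elementary.
\end{prop}
\begin{proof}
The cohomology of a free group is a trivial algebra. The only finite Demushkin group is $C_2$, with cohomology $\F_2[u]$. An infinite one has cohomological dimension $2$ and $\dim H^1\geq2$ \cite[Chapter III, \S9]{nsw}. So all these algebras are basic.

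(1) We have $H^\bullet(G_1\ast_pG_2)=H^\bullet(G_1)\sqcap H^\bullet(G_2)$ by \cite[Theorem 4.1.4]{nsw}. Let $y\in H^1(\Z_p\rtimes G)$ be the homomorphism $(z,g)\mapsto z\bmod p$. The classes $1,y$ restrict to a basis of $H^\bullet(\Z_p)$, so by the Hochschild--Serre spectral sequence they form a basis of $H^\bullet(\Z_p\rtimes G)$ over $H^\bullet(G)$. For odd $p$ we have $y^2=0$, and we are done.

For $p=2$, define $\eps\in H^1(G)$ by $\chi\equiv1+2\eps \pmod 4$. The $\{0,1\}$-valued lift of $a\in H^1(G)$ to $\Z/4(\chi)$ has coboundary $(g,h)\mapsto2(a(g)+\eps(g))a(h)$. Hence $a$ lifts to a cocycle if and only if $a^2=\eps a$. Since $y$ lifts to the cocycle $(z,g)\mapsto z\bmod 4$, we get
\[
H^\bullet(\Z_2\rtimes G)=H^\bullet(G)(\eps\mid y).
\]
The identity $a^2=\eps a$ holds for free groups because $H^2=0$, and for Demushkin groups by the choice of $\chi$. It is additive in $a$, so both operations preserve it. Thus all the extensions that occur are admissible.

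(2) An identity $a^2=\eps a$ passes to quotient algebras, and the constituents of a direct sum or of a twisted extension are quotients of it. So such an identity holds in each extension $B(t\mid y)$ occurring in the construction, say with $\eps=e+\lambda y$, where $e\in B_1$ and $\lambda\in\F_2$. For $b\in B_1$ it gives $b^2=eb$ and $\lambda b=0$. In particular $\lambda t=0$, so $ty=y^2=\eps y=ey$. Hence $e=t$, and the extension is admissible.
\end{proof}

\section{Universal Koszulity of ET groups}\label{sec:uK}
Throughout the first three subsections $x$ is a nonzero element of $A_1$, so that $\Ann_A(x)\subseteq A_+$. We determine $A/Ax$ and $\Ann_A(x)$.

\subsection{Free and Demushkin groups}
\begin{prop}\label{prop:basic}
If $A$ is basic, then $A/Ax$ is a trivial algebra and $\Ann_A(x)$ is linear.
\end{prop}
\begin{proof}
This is clear for $K[u]$. Otherwise, for every nonzero $z\in A_1$ the ideal $Az$ contains $A_2$, and hence all $A_n$ with $n\geq2$. Take $z=x$ for the first claim, and $z\in\Ann_A(x)$ for the second.
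\end{proof}

\subsection{Direct sum}
\begin{prop}\label{prop:sum}
Let $A=B\sqcap C$ and $x=b+c$, with $b\in B_1$ and $c\in C_1$. Then
\begin{align*}
\Ann_A(x)&=(B_+\cap\Ann_B(b))\oplus(C_+\cap\Ann_C(c)),\\
A/Ax&\cong (B/Bb)\sqcap(C/Cc)\sqcap(\text{a trivial algebra}).
\end{align*}
\end{prop}
\begin{proof}
For $b'\in B_+$ and $c'\in C_+$ we have $(b'+c')x=b'b+c'c$. This gives the first formula. It also shows that $Ax$ agrees with $Bb\oplus Cc$ in degrees $\geq2$. So the kernel $V$ of the surjection
\[
Q=A/Ax\longrightarrow R=(B/Bb)\sqcap(C/Cc)
\]
lies in $Q_1$, and therefore $Q_+V=0$. Write $Q_1=U\oplus V$. The subalgebra $K\oplus U\oplus Q_{\geq2}$ maps isomorphically onto $R$, whence $Q\cong R\sqcap(K\oplus V)$.
\end{proof}

\subsection{Twisted extension}
\begin{prop}\label{prop:ext}
Let $A=B(t\mid y)$ be admissible.
\begin{enumerate}
\item If $x\in B$, then $\Ann_A(x)=A\cdot\Ann_B(x)$, and $A/Ax$ is the admissible extension $(B/Bx)(\bar t\mid y)$, where $\bar t$ is the image of $t$.
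\item If $x\notin B$, rescale it so that $x-y\in B_1$. Then $\Ann_A(x)=A(x-t)$ and $A/Ax\cong B$.
\end{enumerate}
\end{prop}
\begin{proof}
Both claims in (1) follow from $(u+vy)x=ux-(vx)y$ for $u,v\in B$.

In (2) write $x=y+b$. Then $1,x$ is a basis of $A$ over $B$, and $x^2=y^2+b^2=tx$ by admissibility. Hence $(u+vx)x=(u+vt)x$ for $u,v\in B$. Thus $Ax=Bx$, and $u+vx$ annihilates $x$ exactly when it equals $v(x-t)$.
\end{proof}

\subsection{Linear resolutions}
\begin{proof}[Proof of Theorem B]
Use induction on the number of operations in a construction of $A$. Proposition \ref{prop:basic} is the initial case, and Propositions \ref{prop:sum} and \ref{prop:ext} give the inductive step. If $b=0$ in Proposition \ref{prop:sum}, then the corresponding terms are the linear ideal $B_+$ and the elementary algebra $B$; likewise if $c=0$.
\end{proof}

\begin{thm}\label{thm:uK}
Let $A$ be elementary. Then $J:x$ is linear for every linear ideal $J$ and every $x\in A_1\setminus J$, and $A$ is universally Koszul.
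\end{thm}
\begin{proof}
Factoring out a basis of $J_1$ one element at a time, we see from Theorem B that $A/J$ is elementary. By Theorem B again, $(J:x)/J=\Ann_{A/J}(x)$ is linear. Hence so is $J:x$.

We prove \eqref{eq:tor} for all linear $I$ by induction on $i$ and, for fixed $i$, on $\dim I_1$. It is clear if $i=0$ or $I=0$. Otherwise write $I=J+Ax$, with $J$ linear, $x\in A_1$ and $\dim J_1=\dim I_1-1$. Right multiplication by $x$ gives an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow (A/(J:x))(-1)\longrightarrow A/J\longrightarrow A/I\longrightarrow0,
\end{equation}
where $(-1)$ raises degrees by one. In the resulting exact sequence
\[
\Tor^A_{i,j}(K,A/J)\longrightarrow\Tor^A_{i,j}(K,A/I)\longrightarrow\Tor^A_{i-1,j-1}(K,A/(J:x))
\]
both outer terms vanish for $j\neq i$, by induction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Proposition \ref{prop:groups} with Theorem \ref{thm:uK}. For the last assertion, recall that $a^2=\eps a$ holds in $H^\bullet(G_F(2))$ with $\eps$ the Kummer class of $-1$ (see \cite{milnor}).
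\end{proof}

\section{Strong Koszulity of ET groups}\label{sec:sK}
Call a pair of bases $X$ of $A_1$ and $Z$ of $A_2$ \emph{monomial} if, for each $x\in X$, the nonzero products $x'x$ with $x'\in X$ are scalar multiples of pairwise distinct elements of $Z$.

\begin{prop}\label{prop:monomial}
An elementary algebra with a monomial pair $(X,Z)$ is strongly Koszul.
\end{prop}
\begin{proof}
Let $Y\subseteq X$ and $x\in X\setminus Y$. The degree $2$ part of $(Y)$ is spanned by a subset of $Z$. So a sum $\sum_{x'\in X}\lambda_{x'}x'x$ lies in $(Y)$ only if each of its terms does. Hence the degree $1$ part of $(Y):x$ is spanned by a subset of $X$. It generates $(Y):x$ by Theorem \ref{thm:uK}.
\end{proof}

\begin{proof}[Proof of Theorem C]
It suffices to find a monomial pair. For a free group, any $X$ will do. For a Demushkin group, split off orthogonally vectors with $a^2\neq0$ as long as there are any, and take a symplectic basis of what remains. Each element of the resulting basis has nonzero product with exactly one basis element.

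Monomial pairs $(X,Z)$ for $B$ and $(X',Z')$ for $C$ give the monomial pairs
\[
(X\cup X',\,Z\cup Z')\ \text{ for }B\sqcap C,\qquad (X\cup\{y\},\,Z\cup Xy)\ \text{ for }B(0\mid y).
\]
If $p$ is odd or $\chi(G)\subseteq1+4\Z_2$, then all the extensions in the proof of Proposition \ref{prop:groups}(1) have $t=0$.
\end{proof}

\section{Closure properties and an exception}\label{sec:closure}
\subsection{Arbitrary universally Koszul algebras}
\begin{prop}\label{prop:closure}
Direct sums and admissible twisted extensions of universally Koszul algebras are universally Koszul.
\end{prop}
\begin{proof}
The induction in Theorem \ref{thm:uK} shows that $A$ is universally Koszul if $J:x$ is linear for all linear $J$ and all $x\in A_1\setminus J$. The converse, as in \cite[Proposition 1.4]{conca}, also comes from \eqref{eq:ses}: the space $\Tor^A_{1,j-1}(K,A/(J:x))$ sits between $\Tor^A_{2,j}(K,A/I)$ and $\Tor^A_{1,j}(K,A/J)$, which vanish for $j>2$.

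This condition on colon ideals passes to quotients by linear ideals. So if $A$ is universally Koszul and $0\neq x\in A_1$, then $A/Ax$ is universally Koszul and $\Ann_A(x)$ is linear. With this in place of Proposition \ref{prop:basic}, Section \ref{sec:uK} applies unchanged when all universally Koszul algebras are declared basic.
\end{proof}

\begin{rem}
For direct sums, \cite{mppt} allows algebras that are not graded-commutative, and works with left ideals. The criterion just proved holds verbatim in that setting. Let $J$ be a linear left ideal of $B\sqcap C$, with projections $J_B$ and $J_C$, and let $x=b+c\notin J$ have degree $1$. As $J$ agrees with $J_B\oplus J_C$ in degrees $\geq2$, we have
\[
J:x=(B_+\cap(J_B:b))\oplus(C_+\cap(J_C:c)),
\]
which is linear if $B$ and $C$ are universally Koszul. This is in essence Conca's argument.
\end{rem}

\subsection{Inadmissible extensions}\label{ssec:exception}
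Theorem C of \cite{mppt} is stated for all twisted extensions. Its proof treats the substitution $y\mapsto y-b$ as an automorphism, which requires $b^2=tb$. Blumer \cite{blumer2} has pointed out that the unrestricted statement fails. We record an example of this kind, which shows that the identity in Theorem A(2) cannot be omitted.

\begin{prop}
The group $G=(C_2\ast_2C_2)\times\Z_2$ is WET, but $H^\bullet(G)$ is not universally Koszul.
\end{prop}
\begin{proof}
We have
\[
A=H^\bullet(G)=(\F_2[u]\sqcap\F_2[v])(0\mid y)=\F_2[u,v,y]/(uv,y^2).
\]
Let $x=u+y$. The products $ux=u^2+uy$, $vx=vy$ and $yx=uy$ are linearly independent, so $\Ann_A(x)$ is zero in degree $1$. But it contains $vy\neq0$. Hence the ideal $Ax\cong(A/\Ann_A(x))(-1)$ has no linear resolution.
\end{proof}

\end{document}
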